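\documentclass[twoside,amsmath,amssymb,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cV}{{\cal V}}

\begin{document}

\title{{\bf Exponentiated Landau-Khalatnikov-Fradkin Transformations and the Gauge Dependence of QCD at All Loop Orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In QED, the Landau-Khalatnikov-Fradkin transformations (LKFTs) give the dependence of Green functions on the gauge parameter $\alpha$ in closed form. Their non-Abelian version has so far been evaluated at one and two loops. We show that the Nielsen identities of QCD close into a heat equation with an $\alpha$-independent generator, whose solution is the LKFT in exponentiated form. With it we determine, to all loop orders, the $\alpha$ dependence of the gluon propagator at first order in the Casimir $C_A$, and that of the gluon, ghost and ghost-gluon vertex anomalous dimensions at second order. The only input is the Abelian vacuum polarization. An analogous formula holds for the term linear in $\alpha$ of the quark anomalous dimension. We deduce the complete gauge dependence of these four anomalous dimensions through ${\cal O}(1/n_f^2)$ in closed form, as well as two all-loop sum rules for the terms linear in $n_f$. Both results reproduce the published coefficients through five loops and give new ones from six loops on.
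\end{abstract}

\maketitle

\section{Introduction}

The Green functions of a gauge theory depend on the gauge in which they are computed. In QED, their dependence on the parameter $\alpha$ of the linear covariant gauges is known exactly through the LKFTs \cite{LK,Fradkin}. One consequence is that the gauge dependence of the electron anomalous dimension is exhausted at one loop.

Much less is known in QCD. De Meerleer, Dudal, Sorella, Dall'Olio and Bashir formulated non-Abelian LKFTs with the help of a Stueckelberg field \cite{DM18}. In \cite{DM19} they evaluated the transformation of the gluon propagator at one loop and showed that the LKFTs are equivalent to the Nielsen identities \cite{Nielsen}. They also suggested that the $\alpha$ dependence of all Green functions should exponentiate. The quark propagator was later treated at two loops \cite{DO21}. These calculations use the Feynman rules of an enlarged theory in the gauge $\alpha$, and they confirm results already known by direct computation. The Nielsen identities have also been solved by a Lie series \cite{Quadri}, whose generator depends on $\alpha$ and therefore does not simply exponentiate, and they have been studied numerically within truncations \cite{ABP,NAHP}.

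Direct computation has reached four loops for the propagators \cite{RUVV} and five loops for the anomalous dimensions \cite{LMMS0,LMMS1,LMMS2,CFHV}. At six loops, QED has been renormalized \cite{QED6}, and there are predictions for the $\pi$-dependent terms of the non-Abelian theory \cite{BC,VKKL}. The all-loop results of the expansion in $1/n_f$ \cite{Gracey,CDGM} give the field anomalous dimensions in the Landau gauge. To our knowledge, no all-loop expression is available for their $\alpha$ dependence beyond the one-loop term.

In the following sections we first put the non-Abelian LKFT in the exponential form \eqref{exp}, which involves Landau gauge averages only. We then expand it in the number of structure constants instead of the number of loops. The first order gives the transformation \eqref{gluon} of the gluon propagator, whose one-loop term is the result of \cite{DM19}. The next order gives our main result, eqs.~\eqref{main}--\eqref{rec}, for the anomalous dimensions. Its explicit consequences are the closed formula \eqref{closed} and the sum rules \eqref{sum}. All statements are made in dimensionally regularized perturbation theory. The loop calculations are collected in the Appendices.

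\section{Classical action}

We work in $d=4-2\eps$ Euclidean dimensions with $n_f$ quark flavours. The bare coupling is absorbed in the gauge field, $A_\mu=g_0A^a_\mu t_a$, where $t_a=-iT^a$ and $[t_a,t_b]=f^{abc}t_c$. With $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$, the action is
\begin{equation}\label{action}
S=S_{QCD}+\int d^dx\left[\frac{\lambda_0}{2}b^ab^a+ib^a(\partial\cdot A)^a-\bar c^a(Mc)^a\right],\qquad M=-\partial\cdot D,\qquad \lambda_0=\alpha_0g_0^2 .
\end{equation}
The term $S_{QCD}$ is invariant under
\begin{equation}
\delta_\omega A_\mu=D_\mu\omega,\qquad \delta_\omega\psi=-\omega\psi,\qquad \delta_\omega\bar\psi=\bar\psi\omega .
\end{equation}
The BRST operator $s$ acts on these fields as $-\delta_c$, while $s\bar c=ib$ and $sb=0$. Ghosts can always be integrated out in favour of $M^{-1}$, so every ghost Green function is the average of a functional of $A$, $\psi$ and $\bar\psi$.

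The $\overline{\rm MS}$ renormalization constants of the gluon, ghost and quark fields are $Z_3$, $\tilde Z_3$ and $Z_2$. That of the ghost-gluon vertex is $\tilde Z_1=Z_gZ_3^{1/2}\tilde Z_3$, and $\alpha_0=Z_3\alpha$. We define
\begin{equation}
\gamma_i=-\frac{d\ln Z_i}{d\ln\mu^2},\qquad \delta\gamma_i=\gamma_i(\alpha)-\gamma_i(0),\qquad a=\frac{g^2}{16\pi^2},\qquad \frac{da}{d\ln\mu^2}=a\,(\beta-\eps).
\end{equation}
Recall that $Z_g$ is independent of $\alpha$ and that $\tilde\gamma_1(0)=0$ \cite{ST}.

As usual, colour factors are reduced to invariants which are regarded as independent \cite{colour}. We say that an invariant is of order $C_A^m$ if it contains $2m$ structure constants. Thus $C_F$, $T_Fn_f$ and $d_F^{abcd}d_F^{abcd}$ are of order zero, while $d_F^{abcd}d_A^{abcd}$ is of order $C_A^2$. The reduction of a diagram never lowers this order. The part of order zero of any quantity will be called its Abelian part.

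\section{Landau-Khalatnikov-Fradkin transformations}

\subsection{The Nielsen identities as a heat equation}

For a field independent function $\Lambda=\Lambda^at_a$, consider the derivation
\begin{equation}\label{X}
X_\Lambda=\int d^dz\,\Lambda^a(z)X^a(z)=\delta_\omega\quad\text{with}\quad\omega=-M^{-1}\Lambda,\qquad\text{so that}\qquad X_\Lambda\,\partial\cdot A=\Lambda .
\end{equation}
This is the non-local gauge transformation of Slavnov and Taylor \cite{ST}, see also \cite{ZJ}. Let $O$ be an even functional of $A,\psi,\bar\psi$ and $b$. BRST invariance gives
\begin{equation}
0=\langle s(\bar c^a(z)\,O)\rangle=\langle ib^a(z)\,O\rangle+\langle\bar c^a(z)\,\delta_cO\rangle .
\end{equation}
Integration over the ghosts replaces $c\,\bar c$ by $-M^{-1}$, whence $\langle ib^a(z)O\rangle=\langle X^a(z)O\rangle$. A derivative with respect to $\lambda_0$ at fixed $g_0$ inserts $\frac12\int(ib)^2$. Since $X$ does not act on $b$, we may use the last identity twice and obtain
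\begin{equation}\label{heat}
\frac{\partial}{\partial\lambda_0}\langle O\rangle=\langle\cL O\rangle,\qquad \cL=\frac12\int d^dz\,X^a(z)X^a(z).
\end{equation}
This is the Nielsen identity in closed form, since $\cL O$ is a functional of the same fields as $O$. The operator $\cL$ does not depend on $\lambda_0$, so \eqref{heat} can be iterated. At each order in $g_0$ the average is a polynomial in $\alpha_0$ and equals its Taylor series. Hence
\begin{equation}\label{exp}
\langle O\rangle_{\alpha}=\big\langle e^{\lambda_0\cL}\,O\big\rangle_{\alpha=0}.
\end{equation}
The exponentiation suggested in \cite{DM19} therefore holds for every Green function, with an operator in the exponent which is exactly linear in $\alpha_0$.

\subsection{Finite form of the transformation}

The commutator $[X_\Lambda,X_{\Lambda'}]$ is a field dependent gauge transformation which, by \eqref{X}, leaves $\partial\cdot A$ unchanged. Its parameter is annihilated by $M$ and thus vanishes in perturbation theory. Let a bar denote the average over Gaussian white noise, $\overline{\Lambda^a(x)\Lambda^b(y)}=\delta^{ab}\delta(x-y)$. Because the $X$'s commute, Wick's theorem gives $e^{\lambda_0\cL}=\overline{\exp(\sqrt{\lambda_0}X_\Lambda)}$. Denoting the Landau gauge field by $B$, we find
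\begin{equation}\label{finite}
\langle O\rangle_\alpha=\Big\langle\,\overline{O[B^U,U^{-1}\psi,\bar\psi U]}\,\Big\rangle_{\alpha=0},\qquad B^U=U^{-1}BU+U^{-1}\partial U,\qquad \partial\cdot B^U=\sqrt{\lambda_0}\,\Lambda .
\end{equation}
This is the familiar average over gauge conditions, also used on the lattice \cite{CMS}. It is the LKFT of \cite{DM18,DM19}, with the Stueckelberg group element $U^{-1}$ expressed through $B$ and $\Lambda$.

Set $v_\mu=D_\mu\omega$ and $j_\mu=\overline{[v_\mu,\omega]}$. Varying $M\omega=-\Lambda$ gives $X_\Lambda\omega=M^{-1}\partial_\mu[v_\mu,\omega]$, so that
\begin{equation}\label{L}
\begin{gathered}
\cL A_\mu=\tfrac12\big(j_\mu+D_\mu M^{-1}\partial\cdot j\big),\qquad
\cL\psi=\tfrac12\big(\overline{\omega^2}-M^{-1}\partial\cdot j\big)\psi,\\
\cL(O_1O_2)=(\cL O_1)\,O_2+O_1\,\cL O_2+\overline{X_\Lambda O_1\,X_\Lambda O_2}.
\end{gathered}
\end{equation}
In QED, $\psi(x)\bar\psi(y)$ is an eigenvector of $\cL$, and \eqref{exp} is the original LKFT. For any gauge group, $\cL$ maps $(\partial\cdot A)^a(x)\,(\partial\cdot A)^b(y)$ to the constant $\delta^{ab}\delta(x-y)$. The longitudinal gluon propagator is thus undressed, without any cancellation among diagrams being needed.

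\subsection{Feynman rules}

For a transverse field one has $M=-\partial^2-[B_\mu,\partial_\mu\,\cdot\,]$. Put $\omega_0=\partial^{-2}\Lambda$. Its contraction is $\delta^{ab}/q^4$, which we call the noise line. Since $\partial\cdot v=\Lambda$, we have $v=\partial\omega_0+P[B,\omega]$, with $P$ the transverse projector. For $\omega_0=t_ae^{iqx}$, $B_\mu=e_\mu t_be^{ikx}$ and $r=q+k$,
\begin{equation}\label{rules}
\omega=\omega_0+\frac{i\,e\cdot q}{r^2}[t_b,t_a]e^{irx}+\dots,\qquad
v_\mu=iq_\mu\omega_0+P_{\mu\nu}(r)e_\nu[t_b,t_a]e^{irx}+\dots
\end{equation}
In general $M^{-1}$ is a chain of propagators $1/q^2$ and vertices $i\,e\cdot q\;\hat t_b$. Here $\hat t_b=[t_b,\cdot\,]$ obeys $\hat t_a\hat t_a=-C_A$ and $\hat t_a\hat t_b\hat t_a=-\frac12C_A\hat t_b$. Each additional $B$ or $\Lambda$ comes with one structure constant. The Abelian part of the full Landau gauge propagator, including the factor $g_0^2$, is written $\delta^{ab}P_{\mu\nu}(k)\Delta(k)$. It is finite in terms of the renormalized coupling.

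With $w=q\cdot P(k)\cdot q$ and $\int_q=\int d^dq/(2\pi)^d$, the only integrals we shall need are
\begin{equation}
J_{mn}=\int_q\frac{1}{q^{2m}r^{2n}}=\frac{k^{d-2m-2n}}{(4\pi)^{d/2}}\,G_d(m,n),\qquad
W_{mn}=\int_q\frac{w}{q^{2m}r^{2n}}=\frac{d-1}{2}\,\frac{k^{d+2-2m-2n}}{(4\pi)^{d/2}}\,G_{d+2}(m,n),
\end{equation}
where
\begin{equation}
G_d(m,n)=\frac{\Gamma(m+n-d/2)\,\Gamma(d/2-m)\,\Gamma(d/2-n)}{\Gamma(m)\,\Gamma(n)\,\Gamma(d-m-n)} .
\end{equation}
In terms of $W=\frac12(d-1)J_{11}$, and at $k^2=1$,
\begin{equation}\label{ints}
\begin{gathered}
(d-1)J_{21}=-2(1-2\eps)W,\qquad W_{21}=W_{12}=\tfrac12W,\qquad W_{22}=\eps W,\\
W_{31}=-\tfrac12(1-\eps)W,\qquad W_{32}=-\tfrac12(1+\eps)(1-2\eps)W .
\end{gathered}
\end{equation}
For instance, to first order in $B$ the rules \eqref{rules} give $j=-C_At_be^{ikx}\int_q\,[P(r)e-q\,(e\cdot q)/r^2]/q^4$. This vector is transverse, so
\begin{equation}\label{LA}
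\cL A_\mu(k)=\frac{C_AW_{21}}{d-1}\,B_\mu(k)+{\cal O}(B^2)=\frac{C_A}{4}J_{11}(k)\,B_\mu(k)+{\cal O}(B^2).
\end{equation}

\section{LKFT for the gluon propagator}

A term of $\langle AA\rangle_\alpha$ with $m$ noise lines and $n$ fields $B$ has $2m+n-2$ explicit structure constants. At order $C_A$, the gauge dependence of the transverse part $\Delta_T$ therefore comes from $(m,n)=(1,2)$ and $(2,0)$ alone. In the first case, the product rule in \eqref{L} gives the two-point function of $P[B,\omega_0]$, plus twice the term \eqref{LA}. The second case is the two-point function of $\frac12P[\partial\omega_0,\omega_0]$, which equals $\frac12C_AW_{22}/(d-1)$. Altogether,
\begin{equation}\label{gluon}
\Delta_T(p)\big|_\alpha-\Delta_T(p)\big|_{0}
=\lambda_0C_A\left[\int_k\frac{{\rm tr}\,P(p)P(k)}{d-1}\,\frac{\Delta(k)}{(p-k)^4}+\frac12J_{11}(p)\,\Delta(p)\right]
+\lambda_0^2C_A\,\frac{\eps J_{11}(p)}{4p^2}+{\cal O}(C_A^2).
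\end{equation}
This holds at all loop orders and for any quark masses. For $\Delta=g_0^2/k^2$ the integral is $g_0^2[J_{21}-W_{22}/(d-1)]$, and the right-hand side becomes
\begin{equation}
-g_0^4C_A\,\alpha_0\,\big[\alpha_0(d-4)+6d-20\big]\,\frac{J_{11}(p)}{8p^2}.
\end{equation}
Up to the factor $g_0^2$ from our normalization of $A$, this is the one-loop result of \cite{DM19}.

At order $C_A^2$ the transformation also involves the Landau gauge three-gluon function. We now show that its ultraviolet divergences are nevertheless fixed by $\Delta$ alone.

\section{Gauge dependence of the anomalous dimensions}

\subsection{Three Green functions}

Counterterms do not depend on the quark masses, which we set to zero. We use three bare functions $\Gamma_i$, equal to one at tree level and taken at non-exceptional momenta or separated points. For each of them $\Gamma_i/Z_i$ is finite, with $Z_i$ as follows.
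\begin{itemize}
\item The function $\Gamma_A$ is defined by $\langle\delta_{\mu\nu}+D_\mu M^{-1}D_\nu\rangle=P_{\mu\nu}\Gamma_A$. For every $\alpha$, the transverse 1PI two-point function of the background gluon is $\Gamma_A^2$ times that of the ordinary gluon, see eqs.~(4.23) and (4.28) of \cite{BQ}. The background field renormalizes with $Z_g^{-1}$, so $Z_A=Z_gZ_3^{1/2}$.
\item The function $\Gamma_V$ is the 1PI function of the BRST variation of the ghost, $f^{abc}c^bc^c$, with two ghost legs. The Slavnov-Taylor identity gives $Z_V=\tilde Z_1^{-1}$ \cite{ZJ}.
\item The function $\Gamma_\psi$ is the ratio of the position space quark propagators in the gauges $\alpha$ and $0$, so $Z_\psi=Z_2(\alpha)/Z_2(0)$.
\end{itemize}

In $\Gamma_A$ and $\Gamma_V$, a term with $m$ noise lines and $n$ fields $B$ has $2m+n$ structure constants. Through order $C_A^2$, the $\alpha$-dependent terms are $(m,n)=(1,0)$, $(1,2)$ and $(2,0)$. The last of these contains no gluon propagator and only produces the known two-loop terms in $\alpha^2$. The part linear in $\alpha$ follows from
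\begin{equation}\label{Gamma}
\Gamma_i=1+\lambda_0\Gamma_i^{(1)}+C_A\int_k\Delta(k)\left[K_i^{(0)}(k)+\lambda_0K_i^{(1)}(k)\right]+\dots
\end{equation}
Here $K^{(0)}_i$ is a tree expression and $\Gamma^{(1)}_i$, $K_i^{(1)}$ are one-loop integrals. The kernels are averaged over the direction of $k$.

Appendix \ref{appq} shows that $\Gamma_\psi$ has the same form, up to a finite term. The exception consists of colour structures with a symmetrized trace of four or more generators of the external quark line. They are of order $1/n_f^3$ at fixed $n_fa$, and we omit them from $\gamma_2$ throughout.

We need two properties of the kernels, which are derived in the Appendices. First, at fixed $k$,
\begin{equation}\label{poles}
\Gamma_i^{(1)}=\frac{z_i}{16\pi^2\eps}+\text{finite},\qquad K_i^{(1)}=\frac{z_i}{16\pi^2\eps}\,K_i^{(0)}+\text{finite}.
\end{equation}
Second, at large $k$ and up to power corrections,
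\begin{equation}\label{asym}
k^2K_i^{(0)}\simeq\sigma_i\frac{d-1}{d},\qquad
k^2K_i^{(1)}\simeq(\sigma_i+2)\frac{d-1}{d}\,\Gamma_i^{(1)}-z_i\,\kappa_i(\eps)\,W(k).
\end{equation}
The constants are
\begin{equation}\label{data}
\begin{array}{c|ccc}
 & A & V & \psi\\ \hline
z_i & -C_A/4 & C_A/2 & -C_F\\
\sigma_i & -1 & 0 & 0\\
\kappa_i & \ (2-6\eps+\eps^2)/(2-\eps)\ & \ 1-3\eps/2\ & \ 1-2\eps
\end{array}
\end{equation}

\subsection{Renormalization to all loop orders}

A factor $1+{\cal O}(\eps)$ in the normalization of the bare coupling can be absorbed in $\mu$ and leaves the anomalous dimensions unchanged. We define $a_0$ by
\begin{equation}
g_0^2J_{11}(k)=\frac{N(\eps)}{\eps}\,a_0k^{-2\eps},\qquad N(\eps)=\frac{3-2\eps}{3(1-\eps)} .
\end{equation}
With this choice the quark bubble $2T_Fn_fg_0^2J_{11}(d-2)/(d-1)$ equals $\frac43T_Fn_fa_0k^{-2\eps}/\eps$. Let $\Pi(a,\eps)$ be the Abelian part of the renormalized vacuum polarization at $k=\mu$, kept at $\eps\neq0$. It then starts at two loops. The angular integration gives
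\begin{equation}\label{A}
\frac{d-1}{d}\int_k\frac{\Delta(k)}{k^2}\,(\cdots)=\int d\ln k^2\,\cA(a(k),\eps)\,(\cdots),\qquad \cA(a,\eps)=\frac{\rho(\eps)\,a}{1+\Pi(a,\eps)},
\end{equation}
where $a(k)$ is the running coupling in $d$ dimensions and
\begin{equation}\label{rho}
\rho(\eps)=\frac{(3-2\eps)\,\Gamma(4-2\eps)}{12\,\Gamma(1+\eps)\,\Gamma^2(2-\eps)\,\Gamma(3-\eps)} .
\end{equation}
From now on $\beta(a)=\frac43T_Fn_fa+4C_FT_Fn_fa^2+\dots$ denotes the Abelian part of the beta function. We also write $\cD=(\beta-\eps)\,a\,\partial_a$ and $\ell=\alpha a$.

Subtract the asymptotic forms \eqref{asym} from the kernels for $k>\mu$. The remainders decrease by an extra power of $k$, so their integration produces no new pole. That of $K_i^{(0)}$ contributes a finite quantity $Q_i$ to \eqref{Gamma}. Because $\kappa_i(0)=1$, the asymptotic forms obey \eqref{poles} by themselves. The remainder of $\lambda_0K_i^{(1)}$ therefore contributes $z_i\ell Q_i/\eps$ plus a finite term. In $\ln\Gamma_i$ this pole cancels against $-\lambda_0\Gamma_i^{(1)}Q_i$, and we are left with
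\begin{equation}\label{lnG}
\ln\Gamma_i=\sigma_ih+\lambda_0(1+2h)\,\Gamma_i^{(1)}+H_i+\text{finite}.
\end{equation}
The two integrals, defined term by term for $\eps>0$, are
\begin{equation}
h=C_A\int_{k>\mu}d\ln k^2\,\cA,\qquad
H_i=z_iC_A\Big(R_i-\frac2\eps\Big)\int_{k>\mu}d\ln k^2\,\ell(k)\,\cA .
\end{equation}
Here $R_i=[2-(2-\eps)N\kappa_i]/\eps$ is regular at $\eps=0$:
\begin{equation}\label{R}
R_A=\frac{16-15\eps+2\eps^2}{3(1-\eps)},\qquad
R_V=\frac{20-25\eps+6\eps^2}{6(1-\eps)},\qquad
R_\psi=\frac{13-16\eps+4\eps^2}{3(1-\eps)} .
\end{equation}

In minimal subtraction, $\ln Z_i$ is the pole part of $\ln\Gamma_i$ expressed in renormalized parameters. Split $h=h_{\rm pole}+C_A\eta(a,\eps)$, with $\eta$ regular at $\eps=0$. At $\alpha=0$, eq.~\eqref{lnG} gives $\ln Z_A=-h_{\rm pole}$. Since $\tilde Z_1=1$ there, $C_A\gamma_0(a)\equiv-dh_{\rm pole}/d\ln\mu^2$ is the Landau gauge ghost anomalous dimension at order $C_A$. From $\lambda_0\propto\mu^{2\eps}Z_A^2\,\ell$ and the definition of $h$ we get, to the order needed,
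\begin{equation}\label{run}
\frac{d\ell}{d\ln\mu^2}=-\ell\,(\eps+2C_A\gamma_0),\qquad \frac{d\eta}{d\ln\mu^2}=\cD\eta=\gamma_0-\cA .
\end{equation}
The factor $Z_A^2$ in $\lambda_0$ removes the poles of $1+2h$. The part of $\ln Z_i$ linear in $\ell$ is therefore
\begin{equation}
\frac{z_i\ell}{\eps}\,(1+2C_A\eta)+H_i-z_i\ell\,C_A\,\varphi_i(a,\eps),
\end{equation}
for some $\varphi_i$ which is regular at $\eps=0$ and vanishes at $a=0$. Now apply $-d/d\ln\mu^2$. By \eqref{run}, the three terms give
\begin{equation}
z_i\ell\Big(1+2C_A\eta+\frac{2C_A}{\eps}\cA\Big),\qquad z_i\ell\,C_A\Big(R_i-\frac2\eps\Big)\cA,\qquad z_i\ell\,C_A(\cD-\eps)\varphi_i ,
\end{equation}
and the explicit poles cancel in the sum.

Adding the known two-loop terms in $\alpha^2$ \cite{LMMS1,LMMS2}, we arrive at our main result. \emph{To all loop orders,}
\begin{equation}\label{main}
\begin{aligned}
\delta\gamma_3&=-\tfrac12C_A\alpha a\,\big[1+C_AF_A(a)\big]-\tfrac14C_A^2\alpha^2a^2+{\cal O}(C_A^3),\\
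\tilde\gamma_1&=-\tfrac12C_A\alpha a\,\big[1+C_AF_V(a)\big]-\tfrac18C_A^2\alpha^2a^2+{\cal O}(C_A^3),\\
\delta\tilde\gamma_3&=-\tfrac14C_A\alpha a\,\big[1+C_A\big(2F_V(a)-F_A(a)\big)\big]+{\cal O}(C_A^3),\\
\delta\gamma_2&=-C_F\,\alpha a\,\big[1+C_AF_\psi(a)\big]+{\cal O}(C_A^2)+{\cal O}(\alpha^2),
\end{aligned}
\end{equation}
\emph{where the functions $F_i$ are determined by the Abelian vacuum polarization through}
\begin{equation}\label{rec}
\gamma_0(a)=\cA+\cD\eta,\qquad F_i(a)=R_i(\eps)\,\cA+2\eta+(\cD-\eps)\,\varphi_i .
\end{equation}
These equations have a unique power series solution with $\gamma_0,F_i$ independent of $\eps$ and $\eta,\varphi_i$ regular. Indeed, at order $a^n$ they equate $\gamma_{0,n}+n\eps\,\eta_n$, and then $F_{i,n}+(n+1)\eps\,\varphi_{i,n}$, to regular functions of $\eps$ that are already known. The $L$-loop term of \eqref{main} thus requires $\Pi$ through $L-2$ loops only.

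Eq.~\eqref{main} also explains an observation of \cite{LMMS2}, where only 10 of the 17 colour structures of the five-loop ghost anomalous dimension were found to have a term linear in the gauge parameter. Five of the other seven are of order $C_A$, and two are of order $C_A^2$ with the factor $d_F^{abcd}d_A^{abcd}$. Beyond one loop, \eqref{main} forbids any gauge dependence in structures of either kind.

\subsection{Large $n_f$}

We now keep the highest power of $n_f$ at each order, as in \cite{PMP,Gracey}. Then $\Pi=0$ and $\beta=u$, where $u=\frac43T_Fn_fa$, so that $\cD=(u-\eps)\,u\,\partial_u$. All quantities in \eqref{rec} are power series in $u$ and $\eps$, and we may set $\eps=u$ in them. The first equation gives $\gamma_0=a\rho(u)$, which is the Landau gauge result of \cite{Gracey}, and
\begin{equation}
\partial_a\eta=\frac{\rho(u)-\rho(\eps)}{u-\eps}.
\end{equation}
In the second equation we use that $\partial_u\big[(\cD-\eps)\varphi_i\big]=(u-\eps)\,\partial_u^2(u\varphi_i)$ vanishes at $\eps=u$. This gives $\partial_aF_i=R_i(u)\rho(u)+2\rho'(u)$. Hence $F_i=a\,\Phi_i(u)$, with
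\begin{equation}\label{closed}
\Phi_i(u)=\frac1u\int_0^udx\,R_i(x)\,\rho(x)+\frac{2}{u}\Big[\rho(u)-\frac34\Big].
\end{equation}

At fixed $u$ and $\alpha$, each noise line and each gluon propagator costs a factor $1/n_f$, and connected functions of three or more gluons are ${\cal O}(1/n_f^2)$. Eqs.~\eqref{main} and \eqref{closed}, with the two-loop term $-\frac14C_FC_A\alpha^2a^2$ added to $\delta\gamma_2$, therefore give the complete gauge dependence of the four anomalous dimensions through ${\cal O}(1/n_f^2)$. The series in $u$ converge for $|u|<1$ and have a logarithmic singularity at $u=1$.

Their coefficients follow from
\begin{equation}
\begin{split}
\rho(x)={}&\tfrac34-\tfrac58x-\tfrac{35}{48}x^2+\big(\tfrac32\zeta_3-\tfrac{83}{96}\big)x^3+\big(\tfrac94\zeta_4-\tfrac54\zeta_3-\tfrac{65}{64}\big)x^4\\
&+\big(\tfrac92\zeta_5-\tfrac{15}{8}\zeta_4-\tfrac{35}{24}\zeta_3-\tfrac{451}{384}\big)x^5+\dots
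\end{split}
\end{equation}
The power $u^n$ belongs to $n+2$ loops, and we find
\begin{equation}\label{series}
\begin{split}
\Phi_A={}&\tfrac{11}{4}-3u+\big(3\zeta_3-\tfrac{1229}{432}\big)u^2+\big(\tfrac92\zeta_4-\tfrac12\zeta_3-\tfrac{617}{192}\big)u^3
+\big(9\zeta_5-\tfrac{27}{20}\zeta_4-\tfrac{83}{20}\zeta_3-\tfrac{10399}{2880}\big)u^4+\dots,\\
\Phi_V={}&\tfrac54-\tfrac{45}{16}u+\big(3\zeta_3-\tfrac{251}{108}\big)u^2+\big(\tfrac92\zeta_4-\tfrac54\zeta_3-\tfrac{2989}{1152}\big)u^3
+\big(9\zeta_5-\tfrac94\zeta_4-4\zeta_3-\tfrac{1393}{480}\big)u^4+\dots,\\
\Phi_\psi={}&2-\tfrac{51}{16}u+\big(3\zeta_3-\tfrac{269}{108}\big)u^2+\big(\tfrac92\zeta_4-\tfrac78\zeta_3-\tfrac{3197}{1152}\big)u^3
+\big(9\zeta_5-\tfrac95\zeta_4-\tfrac{43}{10}\zeta_3-\tfrac{4459}{1440}\big)u^4+\dots
\end{split}
\end{equation}
The twelve coefficients through $u^3$ agree with the direct calculations \cite{LMMS0,LMMS1,LMMS2}, where the gauge parameter is $\xi=1-\alpha$. For example, the $u^3$ terms of $-1152\,\Phi_V$, $-288\,(2\Phi_V-\Phi_A)$ and $-8\,\Phi_\psi$ are
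\begin{equation}
2989+1440\zeta_3-5184\zeta_4,\qquad 569+576\zeta_3-1296\zeta_4,\qquad \tfrac{3197}{144}+7\zeta_3-36\zeta_4 .
\end{equation}
These are the five-loop combinations in eq.~(3.16) of \cite{LMMS1} and eqs.~(4.5) and (4.19) of \cite{LMMS2}, and the prefactors agree as well. The terms from $u^4$ on go beyond these calculations. For the gluon, the first of them is
\begin{equation}
\delta\gamma_3\Big|_{\text{6 loops}}=\alpha\,C_A^2\,(T_Fn_f)^4a^6\left(\frac{20798}{3645}+\frac{2656}{405}\zeta_3+\frac{32}{15}\zeta_4-\frac{128}{9}\zeta_5\right)+{\cal O}(n_f^3).
\end{equation}

\subsection{Sum rules at first order in $n_f$}

Eq.~\eqref{rec} also controls the colour structures $C_F^mT_Fn_f$, which have a single quark loop. A similar use of the photon self-energy was made for Wilson lines in \cite{Grozin}. In a difference $F=F_i-F_j$ the function $\eta$ drops out. Write $R=R_i-R_j$ and $\varphi=\varphi_i-\varphi_j$. For $n_f=0$ we have $\beta=\Pi=0$, and \eqref{rec} gives
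\begin{equation}
\eta(a,0)=a\rho'(0),\qquad \varphi(a,0)=\tfrac12a\,(R\rho)'(0).
\end{equation}
Since $\beta={\cal O}(n_f)$, these values suffice to evaluate \eqref{rec} at $\eps=0$ through first order in $n_f$:
\begin{equation}
\gamma_0=\cA(a,0)+a\beta\,\rho'(0),\qquad F=R(0)\,\cA(a,0)+\tfrac12a\beta\,(R\rho)'(0).
\end{equation}
Eliminating $\cA$ gives $F=R(0)\gamma_0+\frac1{16}[5R(0)+6R'(0)]\,a\beta$. With \eqref{R} we obtain, to all loop orders,
\begin{equation}\label{sum}
F_A-F_V=2\gamma_0+\tfrac{17}{16}\,a\beta+{\cal O}(n_f^2),\qquad
F_\psi-F_V=\gamma_0+\tfrac14\,a\beta+{\cal O}(n_f^2).
\end{equation}
These relate the gauge dependence at $L$ loops to the Landau gauge ghost anomalous dimension at $L-1$ loops and the beta function at $L-2$ loops. To first order in $n_f$, the inputs are \cite{CFHV,LMMS2}
\begin{equation}
\begin{split}
\beta={}&T_Fn_f\big[\tfrac43a+4C_Fa^2-2C_F^2a^3-46C_F^3a^4+\dots\big],\\
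\gamma_0={}&\tfrac34a+T_Fn_f\big[-\tfrac56a^2+\big(12\zeta_3-\tfrac{45}{4}\big)C_Fa^3+\big(\tfrac{271}{12}+74\zeta_3-120\zeta_5\big)C_F^2a^4\\
&\qquad\qquad\quad-\big(21+78\zeta_3+1470\zeta_5-1680\zeta_7\big)C_F^3a^5+\dots\big].
\end{split}
\end{equation}
The resulting coefficients of $T_Fn_fC_F^{L-3}a^{L-1}$ are
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
L & F_A-F_V & F_\psi-F_V\\ \hline
4 & -\frac{73}{4}+24\zeta_3 & -\frac{41}{4}+12\zeta_3\\
5 & \frac{1033}{24}+148\zeta_3-240\zeta_5 & \frac{265}{12}+74\zeta_3-120\zeta_5\\
6 & \ -\frac{727}{8}-156\zeta_3-2940\zeta_5+3360\zeta_7\ & \ -\frac{65}{2}-78\zeta_3-1470\zeta_5+1680\zeta_7
\end{array}
\end{equation}
The first two rows agree with \cite{LMMS0,LMMS1,LMMS2}. At five loops the individual $F_i$ contain $\zeta_4$, $\zeta_6$ and $\zeta_3^2$, which all cancel in the differences, as \eqref{sum} requires. This tests \eqref{rec} away from the large $n_f$ limit. The last row is a prediction.

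\section{Summary and conclusion}

We wrote the Nielsen identities of QCD as a heat equation and obtained the LKFT of any Green function as the exponential \eqref{exp} acting on Landau gauge fields. An expansion in $C_A$ then gave results valid at all loop orders: the transformation \eqref{gluon} of the gluon propagator, and the gauge dependence \eqref{main} of the anomalous dimensions one order further. The only loop integrals we had to evaluate were those in \eqref{ints}.

We end with some remarks on the scope of these results.
\begin{itemize}
\item Eq.~\eqref{exp} holds to all orders in $C_A$, but we have evaluated only its first two non-Abelian orders. The next one involves Landau gauge functions of three and four gluons, as well as two-loop kernels.
\item The six-loop coefficients given above have not been compared with a direct calculation. They can serve as checks on a future six-loop renormalization of QCD.
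\item Beyond perturbation theory $M$ has zero modes, where $\cL$ is singular. Our derivation does not address the effect of Gribov copies on \eqref{heat}.
\end{itemize}

\appendix

\section{Poles of the one-loop kernels}\label{appp}

Here we prove \eqref{poles} for $\Gamma_A$ and $\Gamma_V$. A vanishing momentum on the noise line corresponds to a constant $\omega$, that is, to a global colour rotation. The infrared poles from this region cancel because the functions are colour invariant. A slowly varying $\omega$ enters only through $v$ and $\cL A$, so the kernels grow at most logarithmically as $k\to0$ and the $k$ integral converges there.

Let $I=1/(16\pi^2\eps)$, and let $\doteq$ denote equality of ultraviolet poles. For transverse $B$, acting in the adjoint representation, $M=-(\partial+\frac12B)^2+\frac14B^2$ is symmetric, and $\overline{\omega\otimes\omega}=M^{-2}$. At coincident points $M^{-2}\doteq I$ and $(\partial+\frac12B)M^{-2}\doteq0$. Therefore
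\begin{equation}
\overline{v_\mu\otimes\omega}\doteq\tfrac12I\,[B_\mu,t_a]\otimes t_a,\qquad \cL A_\mu\doteq-\tfrac14C_AI\,B_\mu .
\end{equation}

Write $\cV\chi=\partial_\nu[v_\nu,\chi]=-M[\omega,\chi]-\partial_\nu[\omega,D_\nu\chi]$ for the noise vertex on a ghost line. The proper correction to $D_\mu\chi$, and hence to $M\chi=-\partial\cdot D\chi$, is $\lambda_0$ times
\begin{equation}
[\cL A_\mu,\chi]+\overline{[v_\mu,M^{-1}\cV\chi]}
=[\cL A_\mu,\chi]-\overline{[v_\mu,[\omega,\chi]]}-\overline{[v_\mu,M^{-1}\partial_\nu[\omega,D_\nu\chi]]}
\doteq\tfrac14C_AI\,D_\mu\chi .
\end{equation}
The poles of the first two terms in the middle expression cancel, and the third diverges only logarithmically. Thus $D_\mu M^{-1}$ has no pole.

For $\Gamma_A$, contract the second index with a transverse source $\Omega_\nu$. The loop joining the two ends has the pole $\overline{[v_\mu,M^{-1}[v_\nu,\Omega_\nu]]}\doteq-\frac14C_AI\,\Omega_\mu$. The proper correction to $D\cdot\Omega=[B_\nu,\Omega_\nu]$ is the divergence of this loop, which has no pole, plus $[\cL A_\nu,\Omega_\nu]$. Both terms of $\Omega+DM^{-1}D\cdot\Omega$ thus acquire the same relative pole, and $z_A=-C_A/4$.

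For $\Gamma_V$, the poles of the two factors $M^{-1}$ are removed by amputation. The loop joining the two legs gives
\begin{equation}
\overline{[M^{-1}\cV\chi,M^{-1}\cV\chi']}\doteq I\,[[t_a,\chi],[t_a,\chi']]=\tfrac12C_AI\,[\chi,\chi'],
\end{equation}
so that $z_V=C_A/2$.

\section{Large momentum behaviour of the kernels}\label{appl}

Here we derive \eqref{asym} for $\Gamma_A$ and $\Gamma_V$. We use the Euclidean large momentum expansion \cite{Smirnov}. For a one-loop kernel it consists of a hard contribution, in which the whole integrand is expanded in the external momenta, and of soft contributions, in which only a tree subgraph carrying $k$ is expanded.

\subsection{Soft contributions}

Suppose first that $k$ flows through the noise line. This line then meets the two fields $B$ at two vertices. Each of them is either an external operator of dimension at most one, or a current of dimension one whose divergence feeds a soft line. By dimensional analysis each vertex is at most of order $B\,\omega_0$. The contribution is therefore ${\cal O}(1/k^4)$ and can be dropped.

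In the other soft contributions $\Lambda$ varies slowly, and we can sum them by solving the gauge condition on two scales. To include $\Gamma_A$ we use the condition
\begin{equation}
\partial\cdot(A+\Omega)+[A_\nu,\Omega_\nu]=\sqrt{\lambda_0}\,\Lambda ,
\end{equation}
for which the linear response of $A+\Omega$ to $\Omega$ is $\Omega+DM^{-1}D\cdot\Omega$. Put $U=e^\phi U_0$, where $U_0$ varies slowly and $\phi$ has no slow part. Let $B'$ be the transform of $B$ by $e^\phi$, and let $\theta=(\partial U_0)U_0^{-1}+U_0\Omega U_0^{-1}$. Then
\begin{equation}
A+\Omega=U_0^{-1}(B'+\theta)\,U_0,\qquad \partial\cdot(B'+\theta)-[\theta_\nu,B'_\nu]=\sqrt{\lambda_0}\,U_0\Lambda U_0^{-1}.
\end{equation}
The fast part of the second equation gives $\phi=[B_\nu,\theta_\nu]/k^2+{\cal O}(k^{-3})$. The slow part of $B'_\mu$ is then the average of $[B_\mu,\phi]$, which is $-\hat h\,\theta_\mu$ with
\begin{equation}
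\hat h=C_A\frac{d-1}{d}\,\frac{\Delta(k)}{k^2}.
\end{equation}
The slow part of $A+\Omega$ is thus $(1-\hat h)(U_0^{-1}\partial U_0+\Omega)$. It follows that $U_0$ solves the problem without $B$, with $\lambda_0$ replaced by $\lambda_0(1+2\hat h)$, and that $\Gamma_A$ carries the further factor $1-\hat h$.

The ghost propagator is the response of $U$ to $\Lambda$. It acquires the factor $1+\hat h$, which amputation removes from $\Gamma_V$. Products of fast parts are ${\cal O}(1/k^4)$. In both cases the result is
\begin{equation}
(1+\sigma_i\hat h)\big[1+\lambda_0(1+2\hat h)\,\Gamma_i^{(1)}\big].
\end{equation}
To first order in $\hat h$ this gives all terms of \eqref{asym} except the last.

\subsection{Hard contributions}

We set the external momenta to zero and $k^2=1$. For a constant ghost $\chi$ the vertices $\partial\cdot[B,\chi]$ and $\partial\cdot[\cL A,\chi]$ vanish, while $\cV\chi=[\Lambda,\chi]$. In the 1PI graphs of $\Gamma_V$ each leg must therefore begin with one end of the noise line. The gluon is either a self-energy insertion on one of the two legs, or it is exchanged between them with relative colour factor $\frac12$. This gives
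\begin{equation}
K^{(1)}_{V,\rm hard}=\tfrac12C_A\big(2W_{31}+\tfrac12W_{22}\big)=-\tfrac12C_A\big(1-\tfrac32\eps\big)W .
\end{equation}

In $\Gamma_A$ the graphs which are reducible along the ghost line are longitudinal and drop out. The others are proportional to $\delta_{\mu\nu}$ at zero momentum, so we take their trace and divide by $d$. Let all fields act in the adjoint representation, and abbreviate $G=M^{-1}$. To second order in $B$,
\begin{equation}
\cL(A_\mu GA_\mu)=\overline{v_\mu Gv_\mu}+\overline{v_\mu G\cV GB_\mu}+\overline{B_\mu G\cV Gv_\mu}+\overline{B_\mu G\cV G\cV GB_\mu}+(\cL A_\mu)GB_\mu+B_\mu G\,\cL A_\mu .
\end{equation}
We insert the fields $B$ that are still missing by means of \eqref{rules}, and write $K^{(1)}_{A,\rm hard}=-(C_A/d)\,\Sigma$. Two insertions in the same $v$ of the first term give zero, since a transverse vector is then contracted with $q$. An insertion in a $G$ adjacent to an explicit $B$ gives a reducible graph. With $\tau={\rm tr}\,P(r)P(k)=d-1-w/r^2$, the remaining contributions to $\Sigma$ are
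\begin{equation}
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l|l}
\text{term} & \text{insertions in} & \text{integrand} & \text{integral}/W\\ \hline
vGv & G,\ G & w/(q^6r^2) & -\frac12(1-\eps)\\
vGv & v,\ v & \tau/(q^4r^2) & -2+3\eps\\
vGv & G,\ \text{either } v & -w\,k\cdot r/(q^6r^4) & \frac12(1-\eps^2)\\
vG\cV GB & \cV\ \text{or left } G & \frac12w\,(k\cdot r+q\cdot r)/(q^6r^2) & 0\\
vG\cV GB & v & \frac12\tau\,q\cdot r/(q^4r^2) & \frac34(1-\eps)\\
BG\cV Gv & \cV\ \text{or right } G & \frac12w\,(k\cdot r+k\cdot q)/(q^6r^2) & -\frac14\\
BG\cV Gv & v & \frac12\tau\,k\cdot q/(q^4r^2) & -\frac34\eps\\
BG\cV G\cV GB & & (d-1)(k\cdot q)(q\cdot r)/(q^4r^2) & -\frac12(1-2\eps)\\
(\cL A)GB+BG\,\cL A & & 2w/(q^4r^2) & 1
\end{array}
\end{equation}
As an illustration, take the third row with the insertion in the left $v$. Its colour factor is $[\hat t_b,\hat t_a]\hat t_b\hat t_a=-\frac12C_A^2$. Its momentum factor is $-(e\cdot q)\,(q\cdot P(r)\cdot e)/(q^6r^2)$, which sums over polarizations to $-w\,k\cdot r/(q^6r^4)$. The insertion in the right $v$ gives the same product. Removing the common factor $-C_A^2$ leaves the entry shown.

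The last column follows from \eqref{ints} and
\begin{equation}
2k\cdot r=1+r^2-q^2,\qquad 2k\cdot q=r^2-q^2-1,\qquad 2q\cdot r=r^2+q^2-1 .
\end{equation}
Its sum is $-1+3\eps-\frac12\eps^2$. Therefore
\begin{equation}
K^{(1)}_{A,\rm hard}=\frac{C_A}{4}\,\frac{2-6\eps+\eps^2}{2-\eps}\,W .
\end{equation}
Both hard contributions have the form $-z_i\kappa_iW$, with the entries of \eqref{data}.

\section{The quark propagator}\label{appq}

We expand $\langle\cL(\psi(x)\bar\psi(0))\rangle_{\alpha=0}$ through order $C_A$, that is, through second order in $B$. The term $M^{-1}\partial\cdot j$ in \eqref{L} does not contribute. It vanishes through first order in $B$, and at second order it has three structure constants. There remain three types of terms built from $\overline{\omega\otimes\omega}=M^{-2}$.

First, the fields $B$ may be absent or contracted with each other. The Landau gauge quark propagator then factors out, and
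\begin{equation}
\Gamma_\psi=1+\lambda_0C_F\int_q\big(e^{iqx}-1\big)\left[\frac1{q^4}+C_A\int_k\Delta(k)\left(\frac{2w}{q^6r^2}+\frac{w}{q^4r^4}\right)\right].
\end{equation}
This has the form \eqref{Gamma}, with $z_\psi=-C_F$, $K^{(0)}_\psi=0$ and $K^{(1)}_\psi$ finite at fixed $k$. At large $k$, the region of fixed $q$ gives $2(d-1)\Gamma_\psi^{(1)}/(d\,k^2)$, and that of fixed $r$ is ${\cal O}(1/k^4)$. The hard region gives $-C_F(2W_{31}+W_{22})=C_F(1-2\eps)W/k^2$. This establishes \eqref{poles}, \eqref{asym} and the last column of \eqref{data}.

Second, a single field $B(y)$ may be correlated with the quarks. If both $\omega$'s sit at the same point, their loop is proportional to $k\cdot B(k)=0$. Otherwise $y$ is joined to $x$ and $0$ by the lines $1/q^2$ and $1/q^4$, and transversality lets us place the derivative of the vertex on the latter. The kernel is then at most as singular as the inverse squared distance when $y$ approaches $x$ or $0$, and it decreases as $|y|^{-3}$ at infinity. It multiplies the Abelian part of $\langle B(y)\psi(x)\bar\psi(0)\rangle$, which is finite after division by $Z_2(0)$. Up to logarithms, this function is at most as singular as the inverse distance and decreases at least as $|y|^{-2}$. The integral over $y$ converges in four dimensions, so this contribution to $\Gamma_\psi$ is finite.

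Third, two fields $B$ may both be connected to the quarks. The explicit factor $f^{ace}f^{bde}\,t_a\otimes t_b$ is already of order $C_A$, so the generators on the open line can be treated as commuting. If either gluon ends on that line, possibly after self-energy insertions, the result vanishes because $f^{ace}$ is antisymmetric. Otherwise both reach the line through quark loops with at least four legs, and the colour factor contains a symmetrized trace of at least four generators of the open line. These are the structures omitted from $\gamma_2$. They are ${\cal O}(1/n_f^3)$, because $\lambda_0={\cal O}(1/n_f)$ and the connected function $\langle BB\psi\bar\psi\rangle$ is ${\cal O}(1/n_f^2)$.

\begin{thebibliography}{99}

\bibitem{LK} L.~D.~Landau and I.~M.~Khalatnikov, Sov. Phys. JETP {\bf 2} (1956) 69.

\bibitem{Fradkin} E.~S.~Fradkin, Sov. Phys. JETP {\bf 2} (1956) 361.

\bibitem{DM18} T.~De Meerleer, D.~Dudal, S.~P.~Sorella, P.~Dall'Olio and A.~Bashir, Phys. Rev. D {\bf 97} (2018) 074017 [arXiv:1801.01703].

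\bibitem{DM19} T.~De Meerleer, D.~Dudal, S.~P.~Sorella, P.~Dall'Olio and A.~Bashir, ``Landau-Khalatnikov-Fradkin Transformations, Nielsen Identities, Their Equivalence and Implications for QCD,'' arXiv:1911.01907.

\bibitem{Nielsen} N.~K.~Nielsen, Nucl. Phys. B {\bf 101} (1975) 173; O.~Piguet and K.~Sibold, Nucl. Phys. B {\bf 253} (1985) 517.

\bibitem{DO21} P.~Dall'Olio \emph{et al.}, ``Landau-Khalatnikov-Fradkin transformations for the two loop massless quark propagator,'' arXiv:2107.03910.

\bibitem{Quadri} A.~Quadri, Theor. Math. Phys. {\bf 182} (2015) 74 [arXiv:1412.6772]; arXiv:1509.03821.

\bibitem{ABP} A.~C.~Aguilar, D.~Binosi and J.~Papavassiliou, Phys. Rev. D {\bf 91} (2015) 085014 [arXiv:1501.07150].

\bibitem{NAHP} M.~Napetschnig, R.~Alkofer, M.~Q.~Huber and J.~M.~Pawlowski, ``Yang-Mills propagators in linear covariant gauges from Nielsen identities,'' arXiv:2106.12559.

\bibitem{RUVV} B.~Ruijl, T.~Ueda, J.~A.~M.~Vermaseren and A.~Vogt, JHEP {\bf 06} (2017) 040.

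\bibitem{LMMS0} T.~Luthe, A.~Maier, P.~Marquard and Y.~Schr\"oder, JHEP {\bf 01} (2017) 081 [arXiv:1612.05512].

\bibitem{LMMS1} T.~Luthe, A.~Maier, P.~Marquard and Y.~Schr\"oder, JHEP {\bf 03} (2017) 020 [arXiv:1701.07068].

\bibitem{LMMS2} T.~Luthe, A.~Maier, P.~Marquard and Y.~Schr\"oder, JHEP {\bf 10} (2017) 166 [arXiv:1709.07718].

\bibitem{CFHV} K.~G.~Chetyrkin, G.~Falcioni, F.~Herzog and J.~A.~M.~Vermaseren, ``Five-loop renormalisation of QCD in covariant gauges,'' arXiv:1709.08541.

\bibitem{QED6} Z.~Li, M.-x.~Luo, T.-Z.~Yang and H.~X.~Zhu, ``Six-Loop Renormalization in Quantum Electrodynamics,'' arXiv:2611.15366.

\bibitem{BC} P.~A.~Baikov and K.~G.~Chetyrkin, JHEP {\bf 06} (2018) 141.

\bibitem{VKKL} N.~Volchanskiy, A.~V.~Kotikov, I.~A.~Kotikov and R.~N.~Lee, ``Transcendental structure of multi-loop massless two-point correlators and RG functions,'' arXiv:2611.37308.

\bibitem{Gracey} J.~A.~Gracey, Phys. Lett. B {\bf 318} (1993) 177 [hep-th/9310063].

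\bibitem{CDGM} M.~Ciuchini, S.~E.~Derkachov, J.~A.~Gracey and A.~N.~Manashov, Nucl. Phys. B {\bf 579} (2000) 56 [hep-ph/9912221].

\bibitem{ST} J.~C.~Taylor, Nucl. Phys. B {\bf 33} (1971) 436; A.~A.~Slavnov, Theor. Math. Phys. {\bf 10} (1972) 99.

\bibitem{colour} T.~van Ritbergen, A.~N.~Schellekens and J.~A.~M.~Vermaseren, Int. J. Mod. Phys. A {\bf 14} (1999) 41.

\bibitem{ZJ} J.~Zinn-Justin, \emph{Quantum Field Theory and Critical Phenomena}, 4th ed., Oxford University Press (2002).

\bibitem{CMS} A.~Cucchieri, T.~Mendes and E.~M.~S.~Santos, Phys. Rev. Lett. {\bf 103} (2009) 141602.

\bibitem{BQ} D.~Binosi and A.~Quadri, Phys. Rev. D {\bf 88} (2013) 085036 [arXiv:1309.1021].

\bibitem{PMP} A.~Palanques-Mestre and P.~Pascual, Commun. Math. Phys. {\bf 95} (1984) 277.

\bibitem{Grozin} A.~Grozin, ``Four-loop cusp anomalous dimension in QED,'' JHEP {\bf 06} (2018) 073.

\bibitem{Smirnov} V.~A.~Smirnov, Commun. Math. Phys. {\bf 134} (1990) 109; \emph{Applied Asymptotic Expansions in Momenta and Masses}, Springer (2002).

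\end{thebibliography}

\end{document}
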